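\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}[theo]{Example}
\def\R{\mathbb R}

\begin{document}

\title{An elementary proof of uniqueness in a Monge-Amp\`ere equation for log concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caglar, Kolesnikov and Werner proved that a convex function $\psi$ is a quadratic form plus a constant if its gradient transports the normalized measure $e^{-\psi}dx$ onto the normalized measure $e^{-\psi^*}dy$ and the first measure has logarithmic derivatives. We give a short proof under the same hypotheses. It needs no regularity theory, and no second derivative of $\psi$ occurs in it. Young's inequality and the Pr\'ekopa-Leindler inequality show that each one-dimensional marginal of the second measure gives equality in a Cauchy-Schwarz inequality, and is therefore Gaussian.
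\end{abstract}

\section{Introduction}

Many affine inequalities for convex bodies have counterparts for log concave functions, where they become statements about entropy and where Gaussians take over the role of ellipsoids. One of them is the divergence inequality of Caglar and Werner \cite{CW}. For a convex function $f$ and a sufficiently smooth log concave function $e^{-\psi}$ on $\R^n$, it reads
$$
\int e^{-\psi}\, f\left(e^{2\psi-\langle\nabla\psi,x\rangle}\det\nabla^2\psi\right)dx
\ \geq\ f\left(\frac{\int e^{-\psi^*}}{\int e^{-\psi}}\right)\int e^{-\psi},
$$
where $\psi^*$ is the Legendre transform of $\psi$. For strictly convex $f$, equality leads to the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\frac{e^{-\psi}}{\int e^{-\psi}}=\frac{e^{-\psi^*(\nabla\psi)}}{\int e^{-\psi^*}}\ \det\nabla^2\psi .
\end{equation}
Its weak form says that $\nabla\psi$ pushes $\mu$ forward to $\nu$, where
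\begin{equation}\label{munu}
d\mu=\frac{e^{-\psi}}{\int e^{-\psi}}\,dx,\qquad d\nu=\frac{e^{-\psi^*}}{\int e^{-\psi^*}}\,dy .
\end{equation}

Caglar, Kolesnikov and Werner \cite{CKW} showed that if $\mu$ has logarithmic derivatives, then every weak solution is quadratic. They first prove smoothness of $\psi$, using Sobolev estimates for optimal transportation and Caffarelli's regularity theory. They then differentiate (\ref{MA}) twice and integrate, which requires a cutoff argument and an approximation with control of third derivatives.

The equation has been studied in two other settings. Kolesnikov and Werner \cite{KW} observed that it holds for maximizers of the Blaschke-Santal\'o functional. Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR} turned this into a proof of the functional Blaschke-Santal\'o inequality. They show that even maximizers are homogeneous, after which one appeals to a uniqueness theorem such as Pogorelov's (see also \cite[Section 3.1]{Kol26}). Up to normalization, (\ref{MA}) also describes self-shrinkers of Lagrangian mean curvature flow in pseudo-Euclidean space. After work of Huang and Z.~Wang \cite{HW} and Chau, Chen and Yuan \cite{CCY}, Ding and Xin \cite{DX} proved that smooth convex solutions on all of $\R^n$ are quadratic, and W.~Wang \cite{Wang} gave a proof by the maximum principle. These arguments also differentiate the equation. To use them for a weak solution, one must first prove that it is smooth and finite everywhere.

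\vskip 2mm
In this paper we prove the theorem of \cite{CKW} directly from the weak form. The only substantial result we quote is the Pr\'ekopa-Leindler inequality. The idea is as follows. Fix a unit vector $\theta$, and let $e^{-V}$ be the density and $\sigma^2$ the variance of $\langle y,\theta\rangle$ under $\nu$. If $\psi$ were smooth, we would write
\begin{equation}\label{idea}
\sigma^2\ \leq\ \int\frac{e^{-V}}{V''}\,ds\ \leq\ \int\psi_{\theta\theta}\,d\mu\ \leq\ \int\psi_\theta^2\,d\mu\ =\ \sigma^2 .
\end{equation}
So the first inequality is an equality. This is a statement in one variable, and it forces $e^{-V}$ to be Gaussian. As $\theta$ is arbitrary, $\nu$ is Gaussian. In the actual proof $\psi_{\theta\theta}$ is replaced by a bounded function of a second difference of $\psi$, which makes smoothness unnecessary.

The plan of closing a chain of inequalities at the Fisher information $\int\psi_\theta^2\,d\mu$ comes from \cite{CKW}. For smooth functions, the first two inequalities in (\ref{idea}) go back to Brascamp and Lieb \cite[Theorems 4.1 and 4.2]{BL}. Our proof of the first is a version of the covariance argument of Menz and Otto \cite{MO}. For the second we linearize the Pr\'ekopa-Leindler inequality, a method due to Bobkov and Ledoux \cite{BoL}. The third becomes the classical bound for the Hellinger distance by the Fisher information. Finite differences were used in place of Hessians of transport potentials by Caffarelli \cite{Caf} and Kolesnikov \cite{Kol13}. What we add is the reduction of (\ref{MA}) to one-dimensional marginals, and the form of the estimates which applies to an arbitrary convex $\psi$.

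Section \ref{SectionMA} contains the complete proof. In Section \ref{SectionExample} we show by an example that the assumption on logarithmic derivatives cannot be omitted.

\section{Uniqueness in the Monge-Amp\`ere equation}\label{SectionMA}

\subsection{Background on log concave functions}\label{Background}

Throughout, $\psi:\R^n\to\R\cup\{+\infty\}$ is convex, $\psi^*(y)=\sup_x\,[\langle x,y\rangle-\psi(x)]$, and both integrals in (\ref{munu}) are finite and positive. We write $\Omega_\psi$ for the interior of $\{\psi<\infty\}$. The following facts on convex functions are in \cite{Rock}.

The function $\psi$ is locally Lipschitz and almost everywhere differentiable on $\Omega_\psi$. Its lower semicontinuous hull $\psi^{**}$ differs from it only on the null set $\partial\Omega_\psi$, which is empty if $\psi^{**}$ is finite everywhere. Passing to $\psi^{**}$ changes none of $\psi^*$, $\mu$, $\nu$. We may therefore assume that $\psi=\psi^{**}$. Young's inequality
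\begin{equation}\label{Young}
\psi(x)+\psi^*(y)\geq\langle x,y\rangle
\end{equation}
is then an equality if and only if $y\in\partial\psi(x)$, and if and only if $x\in\partial\psi^*(y)$. For a convex function $\phi$ which is finite at $x$, we put
$$
\delta_z\phi(x)=\frac{\phi(x+z)+\phi(x-z)}{2}-\phi(x)\ \in\ [0,\infty].
$$

Let $\theta$ be a unit vector and $\psi_\theta=\langle\nabla\psi,\theta\rangle$. As in \cite{CKW}, $\mu$ {\em has a logarithmic derivative} in the direction $\theta$ if $\psi_\theta\in L^1(\mu)$ and
\begin{equation}\label{logder}
\int\xi_\theta\,d\mu=\int\xi\,\psi_\theta\,d\mu\qquad\text{for all }\xi\in C_c^\infty(\R^n).
\end{equation}
If this holds for the coordinate directions, then by linearity it holds for all directions.

Let $H_s=\{y:\langle y,\theta\rangle=s\}$, equipped with $(n-1)$-dimensional Lebesgue measure. We use the {\em Pr\'ekopa-Leindler inequality} (see \cite{Gardner}) on parallel hyperplanes. If $q$ and $m$ are nonnegative Borel functions such that $\sqrt{q(y+z)\,q(y-z)}\leq m(y)$ for all $y\in H_s$ and $z\in H_h$, then
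\begin{equation}\label{PL}
\left(\int_{H_{s+h}}q\ \int_{H_{s-h}}q\right)^{1/2}\leq\int_{H_s}m .
\end{equation}
For $n=1$ the integrals are point evaluations and (\ref{PL}) is trivial.

From now on $q$ is the density of $\nu$, taken to be $0$ outside $\Omega_{\psi^*}$. Like every log concave probability density, it is bounded by $Ce^{-c|y|}$ for some $C,c>0$. In particular, $\nu$ has finite second moments. The density of $\langle y,\theta\rangle$ under $\nu$ is
\begin{equation}\label{marginal}
p(s)=e^{-V(s)}=\int_{H_s}q .
\end{equation}
It is finite, and it is positive exactly on the open interval $I=\{\langle y,\theta\rangle:y\in\Omega_{\psi^*}\}$. By (\ref{PL}) with $m=q$, the function $V$ is convex. We write $V'$ for its right derivative. This function is nondecreasing, so it has a finite derivative $V''\geq0$ at almost every $s\in I$. At such a point
\begin{equation}\label{Taylor}
\delta_hV(s)=\tfrac12V''(s)\,h^2+o(h^2),\qquad h\to0 .
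\end{equation}
We use the conventions $1/0=\infty$ and $e^{-\infty}=0$.

\subsection{The uniqueness theorem}

\begin{theo}[\cite{CKW}, Theorem 3]\label{main}
Let $\psi:\R^n\to\R\cup\{+\infty\}$ be convex, with $e^{-\psi}$ and $e^{-\psi^*}$ of finite positive integral, and let $\mu$ and $\nu$ be given by (\ref{munu}). Suppose that $\nabla\psi$ pushes $\mu$ forward to $\nu$ and that $\mu$ has a logarithmic derivative in each coordinate direction. Then there are a positive definite matrix $A$ and a constant $c$ such that
$$
\psi(x)=\tfrac12\langle Ax,x\rangle+c\qquad\text{for all }x\in\R^n .
$$
\end{theo}

The proof rests on three propositions, one for each inequality in (\ref{idea}). The first is the one-dimensional Brascamp-Lieb inequality for a linear function, with its equality case.

\begin{prop}\label{one}
Let $p=e^{-V}$ be a probability density on an interval $I=(\alpha,\beta)$, possibly unbounded, where $V:I\to\R$ is convex. Then its variance $\sigma^2$ satisfies
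$$
\sigma^2\leq\int_I\frac{p}{V''}\,ds .
$$
If equality holds, then $I=\R$ and $p$ is a Gaussian density.
\end{prop}

\begin{proof}
We may assume that the integral is finite, so that $1/V''$ is locally integrable on $I$. For $u<v$ in $I$, the Cauchy-Schwarz inequality and the monotonicity of $V'$ give
\begin{equation}\label{CS}
(v-u)^2\ \leq\ \int_u^vV''ds\ \int_u^v\frac{ds}{V''}\ \leq\ \bigl(V'(v)-V'(u)\bigr)\int_u^v\frac{ds}{V''}.
\end{equation}
We multiply by $p(u)p(v)$ and integrate over $u<v$. The left side gives $\sigma^2$, and by Tonelli's theorem
$$
\sigma^2\leq\int_I\frac{k(s)}{V''(s)}\,ds,\qquad
k(s)=\int_\alpha^s\int_s^\beta\bigl(V'(v)-V'(u)\bigr)\,p(u)p(v)\,dv\,du .
$$
The function $p$ is bounded, unimodal and locally Lipschitz on $I$. Hence it has limits at both ends and $V'p=-p'$ is integrable. With $F(s)=\int_\alpha^sp\in(0,1)$, we get
\begin{equation}\label{k}
k(s)=F(s)\bigl(p(s)-p(\beta-)\bigr)+\bigl(1-F(s)\bigr)\bigl(p(s)-p(\alpha+)\bigr)\ \leq\ p(s).
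\end{equation}
This proves the inequality.

Suppose that equality holds. Then both inequalities in (\ref{CS}) are equalities for almost all $u<v$. The first shows that $V''$ is almost everywhere equal to a constant $\kappa>0$. The second then gives $V'(v)-V'(u)=\kappa(v-u)$, so $V$ is a quadratic polynomial on $I$. Equality also holds in (\ref{k}) for almost every $s$, so $p(\alpha+)=p(\beta-)=0$. A polynomial is bounded near a finite endpoint, and therefore $I=\R$.
\end{proof}

For a fixed unit vector $\theta$ and $t>0$, our substitute for $\frac{t^2}{2}\psi_{\theta\theta}$ is
$$
G_t(x)=1-e^{-\delta_{t\theta}\psi(x)}\ \in\ [0,1],\qquad x\in\{\psi<\infty\}.
$$

\begin{prop}\label{two}
Suppose that $\nabla\psi$ pushes $\mu$ forward to $\nu$, and let $p=e^{-V}$ be the marginal (\ref{marginal}). Then
$$
\int_I\frac{p}{V''}\,ds\ \leq\ \liminf_{t\to0^+}\ \frac{2}{t^2}\int G_t\,d\mu .
$$
\end{prop}

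\begin{proof}
Put $g_t(y)=G_t(\nabla\psi^*(y))$ at the points of $\Omega_{\psi^*}$ where $\psi^*$ is differentiable, and $g_t(y)=1$ elsewhere. The points of differentiability have full $\nu$-measure. So for $\mu$-almost every $x$, the function $\psi^*$ is differentiable at $\nabla\psi(x)$, and its gradient there is $x$ by the equality case of (\ref{Young}). Hence
\begin{equation}\label{push}
\int G_t\,d\mu=\int g_t\,d\nu=\int_I\left(\int_{H_s}g_t\,q\right)ds .
\end{equation}

We claim that for all $h>0$, $y\in\Omega_{\psi^*}$ and $z\in H_h$,
\begin{equation}\label{key}
e^{-\delta_z\psi^*(y)}\ \leq\ e^{-th}+g_t(y).
\end{equation}
This is clear if $g_t(y)=1$. Otherwise let $x=\nabla\psi^*(y)$, $a=\delta_{t\theta}\psi(x)$ and $b=\delta_z\psi^*(y)$. We average the two Young inequalities
$$
\psi(x\pm t\theta)+\psi^*(y\pm z)\geq\langle x\pm t\theta,\ y\pm z\rangle
$$
and subtract the equality $\psi(x)+\psi^*(y)=\langle x,y\rangle$. The result is $a+b\geq th$. As $a,b\geq0$,
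$$
e^{-b}=e^{-a-b}+e^{-b}(1-e^{-a})\leq e^{-th}+(1-e^{-a}),
$$
which is (\ref{key}).

Multiplying (\ref{key}) by $q(y)$, we get
$$
\sqrt{q(y+z)\,q(y-z)}\ \leq\ \bigl(e^{-th}+g_t(y)\bigr)\,q(y).
$$
This also holds for $y\notin\Omega_{\psi^*}$, where the left side vanishes because $\Omega_{\psi^*}$ is convex. Thus (\ref{PL}) gives, for every $s\in I$,
$$
\int_{H_s}g_t\,q\ \geq\ \sqrt{p(s+h)\,p(s-h)}-e^{-th}p(s)\ =\ p(s)\left(e^{-\delta_hV(s)}-e^{-th}\right).
$$
Fix a point $s$ at which (\ref{Taylor}) holds, and take $h=\lambda t$ with $\lambda>0$. Then
$$
\liminf_{t\to0^+}\ \frac{2}{t^2}\int_{H_s}g_t\,q\ \geq\ p(s)\left(2\lambda-\lambda^2V''(s)\right).
$$
The supremum of the right side over $\lambda>0$ is $p(s)/V''(s)$. Since $g_t\geq0$, Fatou's lemma applied to (\ref{push}) finishes the proof.
\end{proof}

\begin{prop}\label{three}
Suppose that $\mu$ has a logarithmic derivative in the direction $\theta$. Then $\int\psi_\theta\,d\mu=0$, and for all $t>0$,
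$$
\frac{2}{t^2}\int G_t\,d\mu\ \leq\ \int\psi_\theta^2\,d\mu .
$$
\end{prop}

\begin{proof}
Let $\rho=e^{-\psi}/\int e^{-\psi}$. By (\ref{logder}), $\rho$ has the weak derivative $\rho_\theta=-\psi_\theta\,\rho\in L^1(\R^n)$. An integrable derivative of an integrable function has integral zero, which is the first assertion.

For the second we may assume that $\psi_\theta\in L^2(\mu)$. By the chain rule, $\sqrt{\rho+\varepsilon}$ has the weak derivative $-\psi_\theta\,\rho/(2\sqrt{\rho+\varepsilon})$. Letting $\varepsilon\to0$, we see by dominated convergence that $w=\sqrt\rho$ has the weak derivative $w_\theta=-\frac12\psi_\theta\sqrt\rho\in L^2(\R^n)$.

Put $w_\pm(x)=w(x\pm t\theta)$. Then $\|w_\pm\|_2=1$, and $\|w_+-w_-\|_2\leq2t\,\|w_\theta\|_2$ by Plancherel's theorem and $|\sin r|\leq|r|$. The product $w_+w_-$ equals $(1-G_t)\rho$ on $\{\psi<\infty\}$, and it vanishes elsewhere by convexity. Therefore
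$$
\int G_t\,d\mu=1-\int w_+w_-\,dx=\frac12\,\|w_+-w_-\|_2^2\ \leq\ 2t^2\,\|w_\theta\|_2^2=\frac{t^2}{2}\int\psi_\theta^2\,d\mu ,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a unit vector $\theta$. The law of $\psi_\theta$ under $\mu$ is the law of $\langle y,\theta\rangle$ under $\nu$, and its density is the marginal $p$ of (\ref{marginal}). By Proposition \ref{three} it has mean zero, so its variance is $\sigma^2=\int\psi_\theta^2\,d\mu$. This is finite because $\nu$ has finite second moments. Propositions \ref{one}, \ref{two} and \ref{three} give
$$
\sigma^2\ \leq\ \int_I\frac{p}{V''}\,ds\ \leq\ \liminf_{t\to0^+}\ \frac{2}{t^2}\int G_t\,d\mu\ \leq\ \int\psi_\theta^2\,d\mu\ =\ \sigma^2 .
$$
So equality holds in Proposition \ref{one}, and $p$ is a centered Gaussian density.

Let $A$ be the covariance matrix of $\nu$. It is positive definite, since $\nu$ has a density. We have shown that for every $\theta$ the function $\langle y,\theta\rangle$ is a centered Gaussian variable under $\nu$, with variance $\langle A\theta,\theta\rangle$. Hence the Fourier transform of $\nu$ is $\xi\mapsto e^{-\frac12\langle A\xi,\xi\rangle}$. It follows that
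$$
\psi^*(y)=\tfrac12\langle A^{-1}y,y\rangle-c
$$
for some constant $c$ and almost every $y$, and by convexity for every $y$. Taking Legendre transforms, we obtain $\psi(x)=\frac12\langle Ax,x\rangle+c$.
\end{proof}

\noindent
{\bf Remark.} The argument treats each direction separately. If $\nabla\psi$ pushes $\mu$ forward to $\nu$ and $\mu$ has a logarithmic derivative in a single direction $\theta$, it still shows that the marginal of $\nu$ in that direction is a centered Gaussian.

\section{The assumption on logarithmic derivatives}\label{SectionExample}

Logarithmic derivatives entered only through Proposition \ref{three}. Without them Theorem \ref{main} fails, already for $n=1$.

\begin{exam}
{\rm Let $\psi$ be the solution of
$$
\psi''=e^{x\psi'-2\psi},\qquad\psi(0)=0,\quad\psi'(0)=1,
$$
on its maximal interval of existence $J$, and put $\psi=+\infty$ outside $J$. Then $\psi$ is convex. At a finite endpoint of $J$ we have $|\psi'|\to\infty$, since otherwise $\psi$ and $\psi'$ would stay bounded and the solution could be continued. Hence $\psi'$ is a diffeomorphism of $J$ onto $\Omega_{\psi^*}$. For small $r>0$ we have $\psi^*(y)\geq r|y|-\max\{\psi(r),\psi(-r)\}$, so $e^{-\psi^*}$ is integrable.

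As $\psi^*(\psi')=x\psi'-\psi$, the differential equation says that $e^{-\psi}=e^{-\psi^*(\psi')}\,\psi''$ on $J$. Thus $e^{-\psi}$ and $e^{-\psi^*}$ have the same finite positive integral, and $\psi'$ pushes $\mu$ forward to $\nu$. But $\psi'(0)\neq0$, so $\psi$ is not of the form $\frac12Ax^2+c$.}
\end{exam}

\end{document}
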